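\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Cox}{\hfill$\Box$}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ptil}{\tilde{\pi}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\large\bf SHARP COMPARISON OF TRAP FIELDS FOR MARKOV CHAINS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}

\noindent{\bf ABSTRACT:}\\
A Markov chain moves among traps that come and go independently at
different sites, according to arbitrary stationary processes. For every
transient chain and every such field we give an explicit annealed field
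that traps the chain almost surely if and only if the original one does.
The comparison is quantitative. For fixed traps we find the exact range
of the two trapping probabilities; in particular their ratio lies between
$1$ and $4/3$, and both constants are optimal. Pemantle and Volkov (1997)
proved that quenched and annealed fields of the same density are
equivalent when the Green function is bounded. We characterize the chains
for which this equivalence holds, and under their hypothesis we replace it
by a sharp inequality.

\section{Introduction and statement of results}

Let $X_0,X_1,\ldots$ be a Markov chain on a countable set $\S$, with law
$\P_x$ when started at $x$, and let $R=\{X_n:n\ge0\}$ be its range. Write
$$f(x,y)=\P_x(y\in R),\qquad g(y)=\sum_{n\ge0}\P_y(X_n=y).$$
Thus $g$ is the diagonal of the Green function, and the expected number of
visits to $y$ from $x$ is $f(x,y)g(y)$. The chain is {\em transient} if
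$g(y)<\infty$ for every $y$.

A {\em field} is a sequence $T=(T_n)_{n\ge0}$ of random subsets of $\S$,
independent of the chain, such that the processes $(\one_{y\in T_n})_{n\ge0}$,
$y\in\S$, are stationary and mutually independent. Its {\em density} is
$q(y)=\P(y\in T_0)$, and we always assume $q(y)<1$. The trapping
probability is
$$\pi_T(x)=\P_x(X_n\in T_n\mbox{ for some }n\ge0),$$
and the field is {\em trapping} if $\pi_T(x)=1$ for all $x$. Following
Pemantle and Volkov (1997), we single out two cases.

\medskip
\noindent{\bf Quenched field.} The traps never change: $T_n=T_0$ for all
$n$. We denote the trapping probability by $\pi_q$, so that
$1-\pi_q(x)=\E_x\prod_{y\in R}(1-q(y))$.

\medskip
\noindent{\bf Annealed field.} The sets $T_n$ are independent. We denote
the trapping probability by $\ptil_q$, so that
$1-\ptil_q(x)=\E_x\prod_{n\ge0}(1-q(X_n))$.

\medskip
The main theorem of Pemantle and Volkov states that if $\sup_y g(y)<\infty$,
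then the quenched field of density $q$ is trapping if and only if the
annealed field of density $q$ is. This extended a result of den Hollander,
Menshikov and Volkov (1995) for random walks on $\Z^d$. They also showed
by example that the equivalence can fail when $g$ is unbounded. We will
see that no bound on $g$ is needed if fields are matched by the following
quantity instead of by their density.

\begin{defn}
The {\em lethality} of a field at $y$ is
$\kappa(y)=\P_y(X_n=y\in T_n\mbox{ for some }n\ge0)$.
\end{defn}

For a transient chain the number of visits to $y$ under $\P_y$ is
geometric with mean $g(y)$. Hence $q\le\kappa\le gq$ and
$1-\kappa\ge(1-q)/g>0$. A quenched field has $\kappa=q$, and an annealed
field has $\kappa/(1-\kappa)=gq/(1-q)$. So for any field $T$ there is
exactly one annealed field with the same lethality as $T$. Its density is
\begin{equation}\label{eq:qstar}
q^*(y)=\frac{\kappa(y)}{\kappa(y)+(1-\kappa(y))\,g(y)}\,,
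\end{equation}
and we write $\pi^*=\ptil_{q^*}$ for its trapping probability.

For a set of times $I$, let $a_y(I)=\P(y\notin T_n\mbox{ for all }n\in I)$.

\begin{defn}
A field is {\em persistent} if $a_y(I\cup J)\ge a_y(I)\,a_y(J)$ for all
$y$ and all finite sets $I,J$ such that every time in $I$ precedes every
time in $J$.
\end{defn}

Quenched and annealed fields are both persistent. To state the first
result, put
\begin{equation}\label{eq:psi}
\psi(r)=\begin{cases}
\frac43\,r, & 0\le r\le\frac12,\\[1ex]
1-\frac13\exp\Big(2-\dfrac1{1-r}\Big), & \frac12\le r<1,\\[1.5ex]
1, & r\ge1.
\end{cases}
\end{equation}
This function is continuous and concave, so $\psi(r)\le 4r/3$, and
$\psi(r)<1$ whenever $r<1$.

\begin{thm}\label{th:main}
For every transient chain, every field $T$ and every $x\in\S$,
\begin{equation}\label{eq:general}
1-\sqrt{1-\pi^*(x)}\ \le\ \pi_T(x)\ \le\ \psi(\pi^*(x)).
\end{equation}
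If $T$ is persistent, and in particular if it is quenched, then
\begin{equation}\label{eq:persistent}
\pi^*(x)\ \le\ \pi_T(x)\ \le\ \psi(\pi^*(x)).
\end{equation}
The bounds \eqref{eq:persistent} are exact: as the chain, the starting
point and the quenched field vary, the pairs $(\pi^*(x),\pi_T(x))$ are
dense in $\{(r,s):0\le r\le s\le\psi(r),\ r\le1\}$. In
\eqref{eq:general}, the square root cannot be replaced by any larger power.
\end{thm}

\noindent{\em Remarks:}

1. In particular $\pi_T(x)=1$ if and only if $\pi^*(x)=1$. Thus on any
transient chain the quenched field of density $q$ is equivalent to the
annealed field of density $q/(q+(1-q)g)$.

2. Transience is needed to define $q^*$, since an annealed field has
lethality $0$ or $1$ at a recurrent state. Quenched and annealed fields on
a recurrent class are easy to treat directly, because each state of the
class is visited infinitely often.

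3. Benjamini, Pemantle and Peres (1995) estimate hitting probabilities of
general transient chains by a capacity, up to a factor of $2$. Bounds up
to a constant factor do not distinguish probability one from probability
less than one, whereas \eqref{eq:general} does.

4. For fields that are not persistent, the upper bound in
\eqref{eq:general} is still exact. For the lower bound we show only that
the exponent is optimal; we do not determine the best lower bound for each
value of $\pi^*$.

\medskip
{\bf Example 1}: Suppose that at each step the state of $y$ is redrawn
with probability $\rho(y)$ and is otherwise kept. The cases $\rho=0$ and
$\rho=1$ are the quenched and annealed fields. The Markov property of the
process at $y$ shows that this field is persistent. Let
$g_\rho(y)=\sum_n(1-\rho(y))^n\P_y(X_n=y)$. Starting from $y$, the expected
number of times $n$ with $X_n=y\in T_n$ is $q(y)g(y)$. Decomposing at the
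first such time gives $qg=\kappa\,(qg+(1-q)g_\rho)$. So
\eqref{eq:persistent} holds with
$$q^*=\frac{q}{q+(1-q)\,g_\rho}\,.$$

The second result identifies the chains for which the theorem of Pemantle
and Volkov is true as stated. On these chains the time dynamics of the
field make no difference at all.

\begin{thm}\label{th:chains}
For an arbitrary Markov chain on $\S$ the following are equivalent.
\begin{itemize}
\item[$(i)$] For every $x$, $\ \sup_n g(X_n)<\infty$ almost surely under $\P_x$.
\item[$(ii)$] For every $q:\S\to[0,1)$, the quenched field of density $q$ is
trapping if and only if the annealed field of density $q$ is trapping.
\item[$(iii)$] For every field $T$, with density $q$ say, and every $x$, we
have $\pi_T(x)=1$ if and only if $\pi_q(x)=1$.
\end{itemize}
\end{thm}

Condition $(i)$ is strictly weaker than boundedness of $g$, even for
irreducible chains. For instance, give simple random walk on $\Z^3$ the
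holding probability $1-1/k$ at $(2^k,0,0)$, for each $k\ge1$. Then $g$ is
unbounded, but only finitely many of these points are visited.

Theorem~\ref{th:main} also yields a criterion for trapping that requires
no regularity of the chain or the field.

\begin{thm}\label{th:test}
For every transient chain, every field $T$ and every $x\in\S$, the
following are equivalent.
\begin{itemize}
\item[$(a)$] $\pi_T(x)<1$.
\item[$(b)$] $\P_x\big(\sum_{y\in R}\kappa(y)<\infty\big)>0$.
\item[$(c)$] There is a set $A\subseteq\S$ with $\P_x(R\cap A=\emptyset)>0$
and $\sum_{y\notin A}f(x,y)\,\kappa(y)<\infty$.
\end{itemize}
\end{thm}

\noindent{\em Remark:}

5. For annealed fields a test of this kind is Theorem~1.2 of Pemantle and
Volkov. Analogues were obtained by Grigor'yan and Hansen (1998) for
Schr\"odinger operators, by Kolb and Savov (2019) for L\'evy processes, and
by Baguley, D\"oring and Kyprianou (2020) for general standard Markov
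processes. Those results concern additive functionals of the path, which
correspond to annealed fields. What is new in Theorem~\ref{th:test} is that
it covers all fields, including quenched fields when $g$ is unbounded.

\medskip
Section~2 contains the proofs of Theorems~\ref{th:main} and~\ref{th:test}.
Section~3 treats fields of equal density. There we prove
Theorem~\ref{th:chains}, and show that $g\le K$ implies the sharp
inequality $1-\ptil_q\ge(1-\pi_q)^K$.

\section{Proofs of the comparison and the criterion}

In this section the chain is transient. Let $\F_n=\sigma(X_0,\ldots,X_n)$,
and let $V_y=\{n:X_n=y\}$, an almost surely finite set. Conditioning on the
path gives
\begin{equation}\label{eq:product}
1-\pi_T(x)=\E_x\prod_y a_y(V_y).
\end{equation}
By stationarity $a_y$ is invariant under time shifts, so the strong Markov
property gives
\begin{equation}\label{eq:mean}
\E_x\big[1-a_y(V_y\cap[n,\infty))\bigm|\F_n\big]=f(X_n,y)\,\kappa(y).
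\end{equation}
Set
$$u=1-\pi^*,\qquad c(y)=\frac{u(y)}{1-\kappa(y)},\qquad D=\{y:q(y)>0\}.$$
The function $u$ enters the proof of the bounds only through the following
form of the classical last exit decomposition.

\begin{lem}\label{lem:last}
For every $x$,
$$\sum_y f(x,y)\,\kappa(y)\,c(y)\le 1-u(x),$$
with equality if $D$ is finite.
\end{lem}

\noindent{\sc Proof:} Consider the annealed field of density $q^*$. The
first step decomposition is
\begin{equation}\label{eq:step}
u(y)=(1-q^*(y))\,\E_yu(X_1).
\end{equation}
So the probability that the chain meets a trap for the last time at time
$n$ and site $y$ is
$$\P_x(X_n=y)\,q^*(y)\,\E_yu(X_1)=\P_x(X_n=y)\,\frac{q^*(y)}{1-q^*(y)}\,u(y).$$
Sum over $n$ and $y$, and use $gq^*/(1-q^*)=\kappa/(1-\kappa)$. This shows
that the sum in the lemma is the probability of meeting a trap a positive,
finite number of times. If $D$ is finite, the number is always finite. \Cox

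\medskip
For the upper bound we use a function that turns the survival probability
into a submartingale, in the manner of Burkholder (1984). For $0\le m\le r$
define
$$B(m,r)=1-\psi\Big(\frac{r-m}{1-m}\Big)\quad\mbox{if }r<1,\qquad
B(m,r)=0\quad\mbox{if }r\ge1.$$

\begin{lem}\label{lem:B}
The function $B$ takes values in $[0,1]$, and $B(m,\cdot)$ is convex on
$[m,\infty)$. For $0\le m\le m'\le r<1$,
\begin{equation}\label{eq:B}
B(m',r)\ge\exp\Big(\frac{m'-m}{1-r}\Big)\,B(m,r).
\end{equation}
\end{lem}

\noindent{\sc Proof:} On $[1/2,1)$ we have $\psi'(r)=w^2e^{2-w}/3$, where
$w=1/(1-r)$. This decreases from $4/3$ to $0$, so $\psi$ is concave on
$[0,\infty)$, and the convexity of $B(m,\cdot)$ follows. Next put
$t=(r-m)/(1-r)$, so that $B(m,r)=1-\psi(t/(1+t))$. Then
$$e^tB(m,r)=\frac{e^t(3-t)}{3(1+t)}\quad\mbox{if }t\le1,\qquad
e^tB(m,r)=\frac e3\quad\mbox{if }t\ge1.$$
The first expression has logarithmic derivative $1-4/((3-t)(1+t))\le0$.
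Hence $e^tB$ is a nonincreasing function of $t$. Replacing $m$ by $m'$
lowers $t$ by $(m'-m)/(1-r)$, which gives \eqref{eq:B}. \Cox

\medskip
\noindent{\sc Proof of the inequalities in Theorem}~\ref{th:main}:
Deleting the traps outside a finite set preserves persistence, and does not
change $\kappa$ or $q^*$ on that set. As the set increases to $\S$, both
trapping probabilities increase to their original values. We may therefore
assume that $D$ is finite. Fix $x$, and write $\P$ and $\E$ for $\P_x$ and
$\E_x$.

\medskip
{\em The upper bound.} For $-1\le n\le\infty$ define
$$W_n(y)=a_y(V_y\cap[0,n]),\qquad Z_n=\prod_{y\in D}W_n(y),\qquad
M_n=\sum_{y\in D}c(y)\,(1-W_n(y)).$$
Thus $Z_{-1}=1$ and $M_{-1}=0$, and $M_n$ is bounded and nondecreasing. For
$n\ge0$ let $N_n=\E[M_\infty\mid\F_n]$. This is a martingale with
$N_n\ge M_n$. By \eqref{eq:mean} and Lemma~\ref{lem:last}, $N_0=\pi^*(x)$.

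We claim that for $n\ge0$,
\begin{equation}\label{eq:claim}
Z_n\,B(M_n,N_n)\ge Z_{n-1}\,B(M_{n-1},N_n).
\end{equation}
The two sides are equal if $X_n\notin D$ or if $N_n\ge1$. So suppose that
$X_n=y\in D$ and $N_n<1$. Since $a_z$ is decreasing, \eqref{eq:mean} gives
$\E[1-W_\infty(z)\mid\F_n]\ge f(y,z)\kappa(z)$ for $z\ne y$. For the site $y$
itself we use $1-W_\infty(y)\ge1-W_n(y)$. By Lemma~\ref{lem:last},
\begin{align*}
N_n&\ge\sum_{z\ne y}f(y,z)\kappa(z)c(z)+c(y)(1-W_n(y))\\
&=1-u(y)-\kappa(y)c(y)+c(y)(1-W_n(y))\\
&=1-c(y)W_n(y).
\end{align*}
In particular $c(y)W_n(y)>0$. Only the term indexed by $y$ changes at time
$n$, so
$$\frac{M_n-M_{n-1}}{1-N_n}\ \ge\ \frac{c(y)\,(W_{n-1}(y)-W_n(y))}{c(y)\,W_n(y)}
\ \ge\ \log\frac{W_{n-1}(y)}{W_n(y)}\,.$$
Now \eqref{eq:claim} follows from \eqref{eq:B}.

By \eqref{eq:claim}, the convexity of $B(M_{n-1},\cdot)$ and the conditional
Jensen inequality, the process $Z_nB(M_n,N_n)$, $n\ge0$, is a submartingale.
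By \eqref{eq:claim} with $n=0$, its initial value is at least $B(0,N_0)$. As
$B\le1$, we conclude from \eqref{eq:product} that
$$1-\pi_T(x)=\lim_n\E Z_n\ge B(0,N_0)=1-\psi(\pi^*(x)).$$

\medskip
{\em The lower bounds.} Let $j=1$ if $T$ is persistent, and $j=2$ otherwise.
We must show that $(1-\pi_T(x))^j\le u(x)$. First, for finite sets $I,J$
with $I$ preceding $J$,
\begin{equation}\label{eq:key}
a_y(J)^j-a_y(I\cup J)^j\le a_y(J)\,\big(1-a_y(I)^j\big).
\end{equation}
For $j=1$ this is persistence. For $j=2$, put $b=a_y(J)$ and $d=1-a_y(I)$.
The right side is $b(2d-d^2)$, and a union bound gives
$a_y(I\cup J)\ge b-d$. If $d\le b$, the left side is at most
$2bd-d^2\le b(2d-d^2)$. If $d>b$, it is at most $b^2\le bd\le b(2d-d^2)$.

Let $T'$ be the union of $j$ independent copies of $T$. Passing from $T$ to
$T'$ replaces $a_y$ by $a_y^j$. By \eqref{eq:product} and Jensen's
inequality, $1-\pi_{T'}(x)\ge(1-\pi_T(x))^j$. It therefore suffices to prove
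that $\pi_{T'}(x)\ge1-u(x)$. As in the capacity estimate of Benjamini,
Pemantle and Peres (1995), we do this by a first entrance decomposition. Let
$\nu(z)$ be the probability that the chain meets a trap of $T'$ and that the
first one is at $z$. We will show that for each $y\in D$,
\begin{equation}\label{eq:entrance}
\kappa(y)\Big(f(x,y)-\sum_z\nu(z)f(z,y)\Big)\le(1-\kappa(y))\,\nu(y),
\end{equation}
where $\kappa$ is still the lethality of $T$. Granting this, multiply by
$c(y)$, sum over $y$, and apply Lemma~\ref{lem:last} at $x$ and at each $z$.
The result is
$$1-u(x)-\sum_z\nu(z)(1-u(z))\le\sum_y\nu(y)u(y),$$
that is, $1-u(x)\le\sum_z\nu(z)=\pi_{T'}(x)$, as required.

To prove \eqref{eq:entrance}, fix $y$ and write $a=a_y$ and
$\kappa=\kappa(y)$. Let $\G_n$ be generated by $\F_n$ and the entire trap
processes of $T'$ at the sites other than $y$. The chain is Markov with
respect to $(\G_n)$, and
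$$\zeta=\inf\{n:X_n\in T'_n\setminus\{y\}\}$$
is a stopping time. Split $V_y$ into $I=V_y\cap[0,\zeta)$ and
$J=V_y\setminus I$. Given $\G_\infty$, the chain meets no trap before time
$\zeta$ with probability $a(I)^j$. Hence
$$\nu(y)=\E[1-a(I)^j],\qquad
\nu(z)=\E[a(I)^j;\ \zeta<\infty,\ X_\zeta=z]\quad\mbox{for }z\ne y.$$
Let $\Gamma=\{I\ne\emptyset,\ J=\emptyset\}$, and put
$$\alpha=\E[a(I)^j;\,\Gamma],\qquad\beta=\E[1-a(I)^j;\,J\ne\emptyset],\qquad
\gamma=\P(\Gamma).$$
Then $\nu(y)=\beta+\gamma-\alpha$ and $\P(J\ne\emptyset)=f(x,y)-\gamma$. By
the strong Markov property at $\zeta$,
$$\sum_{z\ne y}\nu(z)f(z,y)=\E[a(I)^j;\,J\ne\emptyset]=f(x,y)-\gamma-\beta.$$
Since $f(y,y)=1$, the expression in parentheses in \eqref{eq:entrance}
equals $\alpha$.

Let $\lambda=\E_y[a(V_y)^j]$, and note that
$\lambda\le\E_y[a(V_y)]=1-\kappa$. The strong Markov property at the first
visit to $y$ gives $\E[a(V_y)^j;\,V_y\ne\emptyset]=\lambda f(x,y)$, and so
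$$\E[a(I\cup J)^j;\,J\ne\emptyset]=\lambda f(x,y)-\alpha.$$
Applied at the first visit to $y$ after $\zeta$, it shows that given $I$ and
the event $\{J\ne\emptyset\}$, the variable $a(J)$ has the law of $a(V_y)$
under $\P_y$. Integrating \eqref{eq:key} over $\{J\ne\emptyset\}$ therefore
yields
$$\lambda(f(x,y)-\gamma)-(\lambda f(x,y)-\alpha)\le(1-\kappa)\beta.$$
Hence $\alpha\le(1-\kappa)(\beta+\gamma)=(1-\kappa)(\nu(y)+\alpha)$. This
rearranges to $\kappa\alpha\le(1-\kappa)\nu(y)$, which is
\eqref{eq:entrance}. \Cox

\medskip
The next two examples prove the optimality statements, and so complete the
proof of Theorem~\ref{th:main}.

\medskip
{\bf Example 2}: Fix $\theta\in(0,1)$, and let the chain be the walk on $\Z$
that steps right with probability $\theta/(1+\theta)$ and left otherwise.
Then $f(k-1,k)=\theta$, the function $g$ is constant, and $X_n\to-\infty$.
Take a quenched field supported on $[k,\infty)$, and let
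$(r,s)=(\pi^*(k),\pi_q(k))$. Now give the site $k-1$ the density
$w/(1+w)$, where $w\ge0$, and start the walk there. We claim that the new
pair $(r',s')$ satisfies
\begin{equation}\label{eq:recursion}
\frac{r'}{1-r'}=\frac{\theta r}{1-\theta r}+w,\qquad
1-s'=\frac{1-\theta s}{1+w}\,.
\end{equation}
The second identity is immediate, as is the first when $w=0$. For general
$w$, let $\delta$ be the probability that the walk returns to $k-1$ and meets
an annealed trap strictly between its departure and its first return. A walk
that never returns stays to the left of $k-1$, where there are no traps. So
$u=1-r'$ satisfies
$$u=(1-q^*(k-1))\,\big(1/g+(1-1/g-\delta)\,u\big).$$
By \eqref{eq:qstar} this says that $1/u-1=g\delta+w$. Since $\delta$ does not
depend on $w$, the claim follows.

Give every site of $[0,\infty)$ the density corresponding to $w=2(1-\theta)$,
and start at $0$. By translation invariance, $(r,s)$ is a fixed point of
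\eqref{eq:recursion}, and $r<1$. Solving gives $s=2/3$ and
$r=2(1-r)(1-\theta r)$. Thus $(r,s)\to(1/2,2/3)$ as $\theta\to1$.

We modify this field in two ways. If we add $\ell$ empty sites on the left,
with $\theta\to1$ and $\theta^\ell\to v\in[0,1]$, the limiting pair is
$(v/2,2v/3)$. If instead we add $n$ sites with $w=t/n$, and let $\theta\to1$
and then $n\to\infty$, the limiting pair is
$$\Big(\frac{1+t}{2+t},\ 1-\frac{e^{-t}}3\Big),\qquad t\ge0.$$
Together these limits trace the graph of $\psi$ over $[0,1)$. Finally, the
set of pairs attained by quenched fields on transient chains is convex. To
see this, take two disjoint chains and add an initial state, free of traps,
from which one of the two starting points is chosen at random. The convex
hull of the graph of $\psi$ over $[0,1]$ is the region in
Theorem~\ref{th:main}.

\medskip
{\bf Example 3}: Let $k\ge2$ and $n$ be coprime, and let $G>1$. The chain
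runs through $1,2,\ldots,n$ in order. From $n$ it returns to $1$ with
probability $1-1/G$, and otherwise leaves along an infinite path with no
traps. Each of the sites $1,\ldots,n$ is a trap at the times in its own
uniformly chosen residue class modulo $k$. The number $L$ of laps is
geometric with mean $G$, and at each of these sites $g=G$ and
$1-\kappa=\E(1-L/k)_+$. Thus $q^*$ does not depend on $n$, and
$$1-\pi_T(1)=\E\big[(1-L/k)_+^{\,n}\big],\qquad
1-\pi^*(1)=\E\big[(1-q^*)^{nL}\big].$$
As $n\to\infty$ the term $L=1$ dominates, so
$$\frac{\log(1-\pi^*(1))}{\log(1-\pi_T(1))}\ \longrightarrow\
\frac{\log(1-q^*)}{\log(1-1/k)}\,.$$
As $G\to\infty$ we have $G(1-\kappa)\to(k-1)/2$, and hence $q^*\to2/(k+1)$.
Letting $k\to\infty$ then sends the ratio to $2$. Consequently no inequality
$1-\pi_T\le C(1-\pi^*)^\eta$ with $\eta>1/2$ holds for all fields. In
particular, persistence cannot be dropped from \eqref{eq:persistent}.

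\medskip
\noindent{\sc Proof of Theorem}~\ref{th:test}: The field $T$ and the quenched
field of density $\kappa$ have the same $q^*$. By Theorem~\ref{th:main},
the conditions $\pi_T(x)<1$, $u(x)>0$ and $\pi_\kappa(x)<1$ are therefore
equivalent. Since $\kappa<1$, the last of these is equivalent to $(b)$.

If $(c)$ holds, then $\sum_{y\in R\setminus A}\kappa(y)$ has finite mean, and
$(b)$ follows. Conversely, suppose that $u(x)>0$, and let
$A=\{y:u(y)<u(x)/2\}$. (Pemantle and Volkov also use a level set of the
annealed trapping probability for their test.) By \eqref{eq:step}, $u(X_n)$
is a submartingale with values in $[0,1]$. Stopping it on entry to $A$ gives
$\P_x(R\cap A=\emptyset)\ge u(x)/2$. Outside $A$ we have $c(y)\ge u(x)/2$, so
Lemma~\ref{lem:last} gives $\sum_{y\notin A}f(x,y)\kappa(y)\le2/u(x)$. \Cox

\section{Chains on which only the density matters}

We now compare fields of the same density. Under the hypothesis of Pemantle
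and Volkov, their equivalence has the following quantitative form.

\begin{thm}\label{th:K}
Suppose that $g(y)\le K$ for all $y$. Then for every persistent field $T$ of
density $q$ and every $x$,
$$(1-\pi_q(x))^K\ \le\ 1-\ptil_q(x)\ \le\ 1-\pi_T(x)\ \le\ 1-\pi_q(x).$$
For each $K\ge1$, the pairs $(\pi_q(x),\ptil_q(x))$ arising from such chains
are dense in the set $\{(r,s):0\le r\le s\le1-(1-r)^K,\ r\le1\}$.
\end{thm}

\noindent{\sc Proof:} Persistence gives $(1-q(y))^{|I|}\le a_y(I)\le1-q(y)$
for finite nonempty $I$. With \eqref{eq:product}, this proves the last two
inequalities.

For the first, let $\kappa$ be the lethality of the annealed field of density
$q$. By Jensen's inequality,
$$1-\kappa(y)=\E_y(1-q(y))^{|V_y|}\ge(1-q(y))^{g(y)}\ge(1-q(y))^K.$$
Apply the lower bound in \eqref{eq:persistent} to the quenched field of
density $\kappa$, for which $q^*=q$. A second use of Jensen's inequality then
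gives
$$1-\ptil_q(x)\ \ge\ \E_x\prod_{y\in R}(1-\kappa(y))
\ \ge\ \E_x\Big(\prod_{y\in R}(1-q(y))\Big)^K\ \ge\ (1-\pi_q(x))^K.$$

For sharpness, take $G\in[1,K]$ and let the chain on $\{1,2,\ldots\}$ step
right with probability $1/G$ and otherwise stay put. Then $g=G$. Fix $t\ge0$,
and let $q=t/n$ on $\{1,\ldots,n\}$ and $q=0$ elsewhere. As $n\to\infty$,
$$1-\pi_q(1)=\Big(1-\frac tn\Big)^n\to e^{-t},\qquad
1-\ptil_q(1)=\Big(1+\frac{Gt}{n-t}\Big)^{-n}\to e^{-Gt}.$$
The resulting limiting pairs are dense in the stated set. \Cox

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:chains}: Assume $(i)$. Then the chain
is transient. Since $q\le\kappa\le gq$, the sums $\sum_{y\in R}\kappa(y)$ and
$\sum_{y\in R}q(y)$ almost surely converge or diverge together. So $(iii)$
follows from Theorem~\ref{th:test}. Clearly $(iii)$ implies $(ii)$.

Now assume that $(i)$ fails. We construct a density $q\le1/2$ whose annealed
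field is trapping and whose quenched field is not.

Suppose first that there is a recurrent state $z$, with class $C$. Let
$q=1/2$ on $\{z\}\cup(\S\setminus C)$ and $q=0$ elsewhere. From any starting
point, the chain almost surely has $q(X_n)=1/2$ for infinitely many $n$. So
the annealed field is trapping, while $\pi_q(z)=1/2$.

Suppose next that the chain is transient. Let $\P$ be its law under an initial
distribution that charges every state, and let
$U=\{\sup_ng(X_n)=\infty\}$. Then $\P(U)>0$. On $U$ the chain visits each set
$\{g\ge4^k\}$, so for $k\ge2$ we can choose a finite set
$D_k\subseteq\{g\ge4^k\}$ with
$$\P(U,\ R\cap D_k=\emptyset)\le2^{-k}.$$
Consider the escape probabilities
$$e_k(y)=\one_{y\in D_k}\,\P_y(X_n\notin D_k\mbox{ for all }n\ge1).$$
On $D_k$ we have $e_k\le1/g\le4^{-k}$. Given $\F_n$, the probability that $n$
is the time of the last visit to $D_k$ is $e_k(X_n)$. This has two
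consequences. First,
$$\sum_y\P(y\in R)\,g(y)\,e_k(y)=\E\sum_ne_k(X_n)=\P(R\cap D_k\ne\emptyset)\le1,$$
and therefore
\begin{equation}\label{eq:small}
\E\sum_{y\in R}e_k(y)\le4^{-k}.
\end{equation}
Second, with $\Sigma_n=\sum_{i\le n}e_k(X_i)$ and any $\delta>0$,
\begin{equation}\label{eq:large}
\P(R\cap D_k\ne\emptyset,\ \Sigma_\infty\le\delta)
=\E\sum_ne_k(X_n)\,\one_{\Sigma_n\le\delta}\le\delta.
\end{equation}

Let $q_0=\sum_{k\ge2}2^ke_k$, so that $q_0\le1/2$. By \eqref{eq:small}, the sum
$\sum_{y\in R}q_0(y)$ is almost surely finite. By \eqref{eq:large} with
$\delta=2^{-k/2}$,
$$\P\Big(U,\ \sum_nq_0(X_n)\le2^{k/2}\Big)\le2^{-k}+2^{-k/2}$$
for every $k\ge2$. Hence $\sum_nq_0(X_n)=\infty$ almost surely on $U$.

It remains to trap the paths outside $U$. Let $h(y)=\P_y(U)$. Since $g$ is
finite, the event $U$ is shift invariant, so
$h(X_n)=\P(U\mid\F_n)\to\one_U$ almost surely. Define $q=1/2$ where $h<1/2$,
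and $q=q_0$ elsewhere. Then, for all large $n$, we have $q(X_n)=q_0(X_n)$ on
$U$ and $q(X_n)=1/2$ off $U$. Thus $\sum_nq(X_n)=\infty$ almost surely, and
since the initial distribution charges every state, the annealed field is
trapping. On the other hand $\sum_{y\in R}q(y)<\infty$ almost surely on $U$.
As $\P(U)>0$, we have $\pi_q(x)<1$ for some $x$. \Cox

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}}
\item Baguley, S., D\"oring, L. and Kyprianou, A. (2020). General path
integrals and stable SDEs. arXiv:2012.07406.

\item Benjamini, I., Pemantle, R. and Peres, Y. (1995). Martin capacity for
Markov chains. {\em Ann. Probab.} {\bf 23}, 1332--1346.

\item Burkholder, D. L. (1984). Boundary value problems and sharp inequalities
for martingale transforms. {\em Ann. Probab.} {\bf 12}, 647--702.

\item Grigor'yan, A. and Hansen, W. (1998). A Liouville property for
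Schr\"odinger operators. {\em Math. Ann.} {\bf 312}, 659--716.

\item den Hollander, F., Menshikov, M. V. and Volkov, S. (1995). Two problems
about random walk in a random field of traps. {\em Markov Process. Related
Fields} {\bf 1}, 185--202.

\item Kolb, M. and Savov, M. (2019). A characterization of the finiteness of
perpetual integrals of L\'evy processes. arXiv:1903.03792.

\item Pemantle, R. and Volkov, S. (1997). Markov chains in a field of traps.
arXiv:math/9701223.
\end{list}

\end{document}
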